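\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inp}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\dmu}{\,d\mu}
\newcommand{\cR}{\mathcal{R}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\title{The even Poincar\'e inequality and the (B)-theorem on curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The (B)-theorem rests on the fact that central symmetry doubles the Bakry--\'Emery bound on the spectral gap of a $1$-log-concave measure on $\R^n$. Putterman raised the question of whether symmetry also improves the Poincar\'e inequality on curved spaces. We prove that for a centrally symmetric weighted Riemannian manifold with strictly convex potential and Bakry--\'Emery curvature at least $\kappa$, the spectral gap on even functions is at least $2\kappa-\Lambda$, where $\Lambda$ is an explicit norm of the curvature tensor which does not grow under products. On convex domains in compact Lie groups, the Euclidean inequality holds with no loss at all. We deduce a (B)-theorem on Hadamard manifolds of bounded curvature, including all symmetric spaces of noncompact type. On the other hand, lower Ricci bounds alone give no dimension-free improvement: for $n\ge 9$ there is a metric of nonnegative Ricci curvature on $\R^n$, with an even $1$-log-concave measure, whose even spectral gap is at most $1+4/n^2$. The proof of the positive results replaces the linear structure of $\R^n$ by a continuity argument for the spectrum of the connection Laplacian.
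\end{abstract}

\maketitle

\section{Introduction}
Let $\gamma$ be the standard Gaussian measure on $\R^n$. Answering a question of Banaszczyk, Cordero-Erausquin, Fradelizi and Maurey \cite{CFM04} proved the following.

\begin{theorem}[(B)-theorem]\label{thm:B}
If $K\subset\R^n$ is convex and $K=-K$, then $t\mapsto\gamma(e^tK)$ is log-concave on $\R$.
\end{theorem}

Within Euclidean space, this theorem is now well understood. It was extended to rotationally invariant log-concave measures by Cordero-Erausquin and Rotem \cite{CR23}. Its extension to all even log-concave measures follows, by work of Saroglou \cite{S16}, from the log-Brunn--Minkowski inequality, a proof of which appears in the recent preprint \cite{O26}. Its cases of near-equality were studied by Herscovici, Livshyts, Rotem and Volberg \cite{HLRV23} and, in sharp dimension-free form, by Putterman \cite{P26}.

Many other Gaussian inequalities, however, do not depend on Euclidean space at all. The Poincar\'e, log-Sobolev and isoperimetric inequalities hold on every weighted manifold with Bakry--\'Emery curvature at least $1$, and indeed on every $RCD(1,\infty)$ space; even the stability of the Poincar\'e inequality is known in that generality \cite{BF22}. Putterman \cite[\S 1.2]{P26} observed that no such extension exists for the (B)-theorem, and raised the problem of improving the Poincar\'e inequality under symmetry assumptions in this setting. That problem is the subject of this paper.

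\subsection{The spectral reduction}
By a change of variables, Theorem \ref{thm:B} says that
$$t\mapsto \log\int_K e^{-e^t|x|^2/2}\,dx$$
is concave, a statement in which dilates no longer appear. Differentiating twice reduces it to the \emph{even Poincar\'e inequality}: if $d\mu=e^{-V}dx$ is an even probability measure with $\nabla^2V\ge\kappa>0$, then every even function $f$ satisfies
\begin{equation}\label{eq:even_flat}
\Var_\mu(f)\le\frac1{2\kappa}\int|\nabla f|^2\dmu.
\end{equation}
For general $f$ the best constant is $1/\kappa$. As pointed out in \cite{CLR26}, inequality \eqref{eq:even_flat} already appears in a paper of Brascamp and Lieb \cite{BL75}; for other symmetry groups, see \cite{BC13}.

The proof of \eqref{eq:even_flat} in \cite{CFM04} uses the fact that the partial derivatives of an even function are odd, and hence have mean zero. The proof in \cite{BL75} uses the map $(x,y)\mapsto(x+y,x-y)$. On a manifold, points cannot be added, and a vector field has no mean. So a different argument is needed.

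\subsection{Our results}
By a \emph{convex weighted manifold} we mean a triple $(M,g,\mu)$ of the following kind. First, $(M,g)$ is a connected $n$-dimensional Riemannian manifold, either complete without boundary or compact with smooth convex boundary. Second, $d\mu=e^{-V}d\vol$ is a probability measure, where $V$ is smooth, attains its minimum, and satisfies $\nabla^2V>0$. We write $\Ric_V=\Ric+\nabla^2V$ for the Bakry--\'Emery tensor, and say that $\mu$ is \emph{$1$-log-concave} if $\nabla^2V\ge1$.

A \emph{central symmetry} is an isometric involution $\sigma$ of $M$ which preserves $\mu$ and has an interior fixed point $o$ with $d\sigma_o=-I$. A function $f$ is \emph{even} if $f\circ\sigma=f$. The even spectral gap is
$$\lambda_1^e=\inf\left\{\frac{\int|\nabla f|^2\dmu}{\Var_\mu(f)}:\ f\in H^1(\mu)\text{ even and nonconstant}\right\},$$
and $0=\lambda_0\le\lambda_1\le\cdots$ denote the min-max values of $\int|\nabla f|^2\dmu$ on $L^2(\mu)$.

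Let $R$ be the curvature tensor and $e_1,\dots,e_n$ an orthonormal basis of $T_xM$. For an endomorphism $H$ of $T_xM$ and a vector $X\in T_xM$, set
$$\cR(H)=\sum_{i,j}\inp{R(e_i,e_j)He_i}{He_j},\qquad \inp{QX}{X}=\sum_{i,j}|R(e_i,e_j)X|^2.$$
Let $\Lambda_1,\Lambda_2\ge0$ be the least constants such that $|\cR(H)|\le\Lambda_1\norm{H}_{HS}^2$ and $Q\le\Lambda_2^2$ everywhere, and put $\Lambda=\Lambda_1+\Lambda_2$. For a Riemannian product, each $\Lambda_i$ is the maximum of its values on the factors. In this sense, the following estimate is dimension-free.

\begin{theorem}\label{thm:gap}
Let $(M,g,\mu)$ be a convex weighted manifold with $\Ric_V\ge\kappa>0$. Then $\lambda_{n+1}\ge2\kappa-\Lambda$. If it has a central symmetry, then also
$$\lambda_1^e\ge2\kappa-\Lambda.$$
\end{theorem}

In $\R^n$, the second assertion is \eqref{eq:even_flat}, and the first is a case of E.~Milman's spectral comparison theorem \cite{M18}. Note that no bound on the derivatives of the curvature, the injectivity radius or the diameter is needed, and that $\nabla^2V$ may be arbitrarily large.

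The bound on $\lambda_1^e$ follows from a finer inequality of Brascamp--Lieb type. Write $\Ric_V(H)=\sum_{i,j}\Ric_V(e_i,e_j)\inp{He_i}{He_j}$.

\begin{theorem}\label{thm:BL}
Let $(M,g,\mu)$ be a convex weighted manifold with a central symmetry. Suppose that for some $a>0$, at every point and for every $H$,
\begin{equation}\label{eq:hyp}
\Ric_V(H)+\cR(H)\ge a\norm{H}_{HS}^2\qquad\text{and}\qquad Q\le a^2.
\end{equation}
Then every even $f\in H^1(\mu)$ satisfies
$$\Var_\mu(f)\le\int\inp{\Big(\Ric_V+\frac{a+\sqrt{a^2-Q}}2\Big)^{-1}\nabla f}{\nabla f}\dmu.$$
\end{theorem}

Taking $H$ of rank one in \eqref{eq:hyp} shows that $\Ric_V\ge a$, so the inverse exists. In $\R^n$ the weight is $(\nabla^2V+a)^{-1}$, and we recover \cite[Proposition 3.1]{CLR26}.

The natural setting for central symmetry is that of symmetric spaces, where there is a geodesic symmetry about every point. In the compact case we obtain an improvement on the Poincar\'e inequality regardless of the size of the curvature.

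\begin{theorem}\label{thm:sym}
Let $(M,g,\mu)$ be a convex weighted manifold with a central symmetry, with $\mu$ $1$-log-concave. Suppose that $M$ has parallel Ricci tensor and nonnegative curvature operator, as does any domain in a compact symmetric space. Then $\lambda_1^e\ge1+1/\sqrt2$. If in addition $Q\le\Ric^2$, then
\begin{equation}\label{eq:half}
\Var_\mu(f)\le\frac12\int|\nabla f|^2\dmu\qquad\text{for all even }f\in H^1(\mu).
\end{equation}
In particular, \eqref{eq:half} holds when $M$ is a convex domain in a compact Lie group with any bi-invariant metric, or in a product of round spheres of dimension at least $3$.
\end{theorem}

The constant $\frac12$ cannot be improved, as one sees by dilating the metric and taking $\mu$ nearly Gaussian.

In nonpositive curvature the squared distance is uniformly convex, and we obtain a (B)-theorem. Recall that a Hadamard manifold is a complete, simply connected manifold of nonpositive sectional curvature. We call $\phi:M\to[0,\infty)$ log-concave if it is upper semicontinuous, positive on some nonempty open set, and $\log\phi$ is concave along geodesics. The indicator function of a closed convex set with nonempty interior is an example.

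\begin{theorem}[(B)-theorem on Hadamard manifolds]\label{thm:hadamard}
Let $M$ be a Hadamard manifold with $\Ric\ge-\rho$, and suppose that the geodesic symmetry about $o\in M$ is an isometry. Let $c\ge\rho+\Lambda/2$. Then for every even log-concave $\phi$, the function
$$t\mapsto\int_M\phi(x)\,e^{-(c+e^t)\,d(o,x)^2/2}\,d\vol(x)$$
is log-concave on $\R$. If the curvature operator is nonpositive, and in particular if $M$ is a symmetric space of noncompact type, one may take $c=\frac94\rho$.
\end{theorem}

For $M=\R^n$ and $c=0$ this is Theorem \ref{thm:B}. The shift $c$ cannot be avoided, and has the right order: on hyperbolic space the conclusion fails for $0\le c<\rho/3$ (see \S\ref{sec:positive}).

Our last result shows that some control of the full curvature tensor is necessary. In particular, there is no dimension-free even Poincar\'e inequality with a constant below $1$ on $RCD(1,\infty)$ spaces.

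\begin{theorem}\label{thm:counter}
For every $n\ge9$ there exist a complete smooth metric $g$ on $\R^n$ with $\Ric\ge0$, and a $1$-log-concave probability measure $\mu$ on $(\R^n,g)$, such that $x\mapsto-x$ is a central symmetry and
$$\lambda_1^e\le1+\frac4{n^2}.$$
The density of $\mu$ is proportional to $e^{-\beta d(0,x)^2/2}$ for some constant $\beta$.
\end{theorem}

A singular example with a similar spectrum is easy to find: take the Gaussian measure on the Ricci-flat cone over $S^2\times S^{n-3}$, with the antipodal map of $S^2$. The point of Theorem \ref{thm:counter} is that smoothness, trivial topology and a convex potential do not help.

\begin{remark}
Three questions are not settled here. We do not know whether nonnegative sectional curvature, with no upper bound, implies that $\lambda_1^e-1$ is bounded below by a positive universal constant. We do not know whether the hypothesis $Q\le\Ric^2$ is needed in \eqref{eq:half}. Finally, we do not prove curved versions of the stability estimates of \cite{HLRV23,P26}.
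\end{remark}

\subsection{Outline of the proof}
If $u$ is even, then $\nabla u$ is a $\sigma$-invariant vector field. As in \cite{CFM04}, Bochner's formula reduces our task to bounding the weighted connection Laplacian $T=\nabla^*\nabla$ from below on such fields.

We do this in two steps. First, a second application of Bochner's formula, now to vector fields, gives $T^2-aT+Q/4\ge0$. This does not bound $T$ from below, but it keeps the spectrum of $T$ away from $a/2$. Second, we replace $V$ by $sV$ and let $s$ increase. Since $V$ is convex, the inequality persists, so no eigenvalue can cross $a/2$. For large $s$ the measure concentrates at $o$, where $\sigma$ acts as $-I$, and this forces all the invariant eigenvalues to be large. Hence they were at least $a/2$ from the start. This continuity argument takes the place of the statement that odd functions have mean zero.

The example in Theorem \ref{thm:counter} combines two known constructions. One is the surgery of Sha and Yang \cite{SY91}, of which we give an explicit version that is joined to the round metric. The other is the construction of cones with slowly varying cross-section, due to Perelman \cite{Pe97} and Colding and Naber \cite{CN13}. Cones over spheres with small eigenvalues were used by Donnelly \cite{D01} to study harmonic functions.

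In \S\ref{sec:prelims} we collect the necessary background. The estimate for vector fields is proven in \S\ref{sec:fields}, and Theorems \ref{thm:gap}--\ref{thm:hadamard} are derived from it in \S\ref{sec:positive}. Theorem \ref{thm:counter} is proven in \S\ref{sec:counter}.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Notations}
Our convention is $R(u,v)=\nabla_u\nabla_v-\nabla_v\nabla_u-\nabla_{[u,v]}$, so that $\inp{R(u,v)v}{u}$ is the sectional curvature of an orthonormal pair. We identify symmetric bilinear forms with self-adjoint endomorphisms, and scalars with multiples of the identity. The Hilbert--Schmidt norm and inner product carry the subscript $HS$.

\subsection*{Convex weighted manifolds}
Any two points of a convex weighted manifold are joined by a geodesic. Hence $V$ has a unique minimum point $o$, and no other critical point. If there is a central symmetry, its center is a critical point of $V$, so it is the same point $o$.

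It suffices to prove Theorems \ref{thm:gap}--\ref{thm:sym} for compact $M$. Indeed, if $M$ is complete without boundary, then $V$ grows at least linearly. The sets $\{V\le j\}$, for large $j$, are thus compact, have smooth convex boundary, are preserved by $\sigma$, and exhaust $M$. The variance inequalities pass to the limit as $j\to\infty$. So does the bound on $\lambda_{n+1}$, because the relevant quadratic forms converge on each $(n+2)$-dimensional subspace of $H^1(\mu)$.

So let $M$ be compact, with outer unit normal $\nu$. Let $E$ be a Euclidean vector bundle over $M$ with a metric connection, whose curvature we again denote by $R$. The operator
$$TX=-\sum_i\nabla^2_{e_i,e_i}X+\nabla_{\nabla V}X,$$
with the Neumann condition $\nabla_\nu X=0$, is self-adjoint on $L^2(\mu;E)$. It has compact resolvent and smooth eigensections, and its quadratic form is $\int\norm{\nabla X}_{HS}^2\dmu$, defined on all $H^1$ sections. We shall only use parallel subbundles of $TM$ and the trivial line bundle. In the latter case we write $L$ instead of $T$.

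We need the weighted Bochner formula for bundle-valued $1$-forms (cf.\ \cite{BL81}). Since the constants matter, we include the proof.

\begin{proposition}[Bochner formula]\label{prop:bochner}
If $u$ is a smooth function with $\partial_\nu u=0$, then
\begin{equation}\label{eq:bochner1}
\int(Lu)^2\dmu\ge\int\Big(\norm{\nabla^2u}_{HS}^2+\Ric_V(\nabla u,\nabla u)\Big)\dmu.
\end{equation}
If $X$ is a smooth vector field with $\nabla_\nu X=0$, then
\begin{equation}\label{eq:bochner2}
\int|TX|^2\dmu\ge\int\Big(\Ric_V(\nabla X)+\cR(\nabla X)-\frac14\inp{QX}{X}\Big)\dmu.
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be a smooth section of $E$ satisfying the Neumann condition, and put $H=\nabla X$. We use tensor notation in an orthonormal frame and sum over repeated indices. The Ricci identity reads
$$\nabla_j\nabla_iH_i=\nabla_i\nabla_jH_i-\Ric_{ij}H_i-R(e_i,e_j)H_i.$$
Differentiating $TX=-\nabla_iH_i+V_iH_i$ therefore gives
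$$\nabla_jTX=(-\nabla_i+V_i)\nabla_jH_i+(\Ric_V)_{ij}H_i+R(e_i,e_j)H_i.$$
Take the inner product with $H_j$ and integrate by parts on both sides. As $H(\nu)=0$, we get
\begin{align*}
\int|TX|^2\dmu={}&\int\Big(\inp{\nabla_jH_i}{\nabla_iH_j}+(\Ric_V)_{ij}\inp{H_i}{H_j}+\inp{R(e_i,e_j)H_i}{H_j}\Big)\dmu\\
&-\int_{\partial M}\inp{(\nabla_jH)(\nu)}{H_j}e^{-V}.
\end{align*}
Only directions $e_j$ tangent to $\partial M$ contribute to the last integral, and for these $(\nabla_jH)(\nu)=-H(\nabla_j\nu)$. By convexity of the boundary, $\nabla\nu$ is positive semidefinite, so the boundary contribution is nonnegative.

Finally, $\nabla_iH_j=S_{ij}+\frac12R(e_i,e_j)X$ with $S_{ij}=S_{ji}$, whence
$$\inp{\nabla_jH_i}{\nabla_iH_j}=\sum_{i,j}|S_{ij}|^2-\frac14\sum_{i,j}|R(e_i,e_j)X|^2.$$
For the trivial line bundle, $R=0$ and we obtain \eqref{eq:bochner1}. For $E=TM$ we discard $S$ and obtain \eqref{eq:bochner2}.
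\end{proof}

Applied to an eigenfunction, \eqref{eq:bochner1} gives the usual Poincar\'e inequality \cite{BE85}: if $\Ric_V\ge\kappa>0$, then $\lambda_1\ge\kappa$.

When the curvature operator has a sign, $\cR$ and $Q$ are controlled by the Ricci curvature.

\begin{lemma}\label{lem:algebra}
Let $R$ be an algebraic curvature tensor whose curvature operator is positive or negative semidefinite, and suppose $-\rho\le\Ric\le\rho$. Then $|\cR(H)|\le\rho\norm{H}_{HS}^2$ and $Q\le2\rho^2$.
\end{lemma}

\begin{proof}
Replacing $R$ by $-R$, we may assume that the curvature operator is nonnegative. Diagonalizing it, we find mutually orthogonal skew-symmetric matrices $A_\alpha$ such that
$$R(u,v)=-\sum_\alpha\inp{A_\alpha u}{v}A_\alpha.$$
Then $\Ric=\sum_\alpha A_\alpha^TA_\alpha=\sum_\alpha A_\alpha A_\alpha^T$, and
$$\cR(H)=-\sum_\alpha\inp{A_\alpha H}{HA_\alpha}_{HS},\qquad Q=\sum_\alpha\norm{A_\alpha}_{HS}^2A_\alpha^TA_\alpha.$$
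The bound on $\cR$ follows from Cauchy--Schwarz. If $H$ is skew-symmetric, the first Bianchi identity gives $\cR(H)=-\frac12\sum_\alpha\inp{A_\alpha}{H}_{HS}^2$. Taking $H=A_\beta$ and using the bound on $\cR$, we get $\norm{A_\beta}_{HS}^2\le2\rho$. Hence $Q\le2\rho\Ric\le2\rho^2$.
\end{proof}

\section{The spectral gap for vector fields}\label{sec:fields}

Throughout this section, $(M,g,\mu)$ is a compact convex weighted manifold and $E\subset TM$ is a parallel subbundle of rank $r$. Since $R(u,v)$ is skew-symmetric and preserves $E$, the operator $Q$ preserves $E$. If $\sigma$ is a central symmetry, then $\sigma_*E$ is parallel and agrees with $E$ at $o$, so $\sigma_*E=E$. We call a section $X$ \emph{invariant} if $\sigma_*X=X$.

For $s\ge1$, let $\mu_s$ be the probability measure proportional to $e^{-sV}d\vol$, and let $T_s$ be the corresponding operator on sections of $E$. Denote its eigenvalues by $t_1(s)\le t_2(s)\le\cdots$. If there is a central symmetry, $T_s$ preserves the space of invariant sections, and we let $t_*(s)$ be its least eigenvalue there. All of these depend continuously on $s$, because passing from $s$ to $s'$ changes every Rayleigh quotient by a factor of at most $e^{|s-s'|(\max V-\min V)}$.

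\begin{lemma}\label{lem:large_s}
As $s\to\infty$, we have $t_{r+1}(s)\to\infty$. If there is a central symmetry, then also $t_*(s)\to\infty$.
\end{lemma}

\begin{proof}
Fix smooth sections $Z_1,\dots,Z_r$ of $E$ which are orthonormal at $o$. We claim that the infimum of $\int\norm{\nabla X}_{HS}^2\,d\mu_s$, over sections $X$ with
\begin{equation}\label{eq:constraints}
\int|X|^2\,d\mu_s=1,\qquad\int\inp{X}{Z_\alpha}\,d\mu_s=0\quad(1\le\alpha\le r),
\end{equation}
tends to infinity with $s$.

Suppose not. Then there are sections $X=X_s$ satisfying \eqref{eq:constraints} with bounded energy, along a sequence $s\to\infty$. By compactness, $\Ric+s\nabla^2V\ge\kappa_s$ with $\kappa_s\to\infty$, so the Poincar\'e constant of $\mu_s$ tends to zero. The functions $\inp{X}{Z_\alpha}$ and $|X|$ have gradients bounded in $L^2(\mu_s)$, so their variances tend to zero. By \eqref{eq:constraints}, this means that
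$$\int\inp{X}{Z_\alpha}^2d\mu_s\to0,\qquad\int(|X|-1)^2\,d\mu_s\to0.$$
On a fixed neighborhood $U$ of $o$ we have $|X|^2\le2\sum_\alpha\inp{X}{Z_\alpha}^2$, and hence
$$\mu_s(U)\le2\int_U|X|^2\,d\mu_s+2\int_U(|X|-1)^2\,d\mu_s\to0.$$
But $o$ is the unique minimum point of $V$, so $\mu_s(U)\to1$. This proves the claim, and the first assertion follows by the max-min principle.

Given a central symmetry, replace $Z_\alpha$ by $\frac12(Z_\alpha-\sigma_*Z_\alpha)$. This does not change its value at $o$, because $d\sigma_o=-I$. For invariant $X$ the functions $\inp{X}{Z_\alpha}$ are now odd, so they have mean zero. The claim then gives $t_*(s)\to\infty$.
\end{proof}

\begin{proposition}\label{prop:fields}
Let $a>0$. Suppose that $\Ric_V(H)+\cR(H)\ge a\norm{H}_{HS}^2$ for all $H$ with values in $E$, and that $Q\le q^2$ on $E$, where $0\le q\le a$. Then
\begin{equation}\label{eq:count}
t_{r+1}(1)\ge\frac{a+\sqrt{a^2-q^2}}2.
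\end{equation}
If there is a central symmetry, then every invariant $H^1$ section $X$ of $E$ satisfies
\begin{equation}\label{eq:fields}
\int\norm{\nabla X}_{HS}^2\dmu\ge\int\inp{\frac{a+\sqrt{a^2-Q}}2\,X}{X}\dmu.
\end{equation}
\end{proposition}

\begin{proof}
Choose $c_0>0$ with $\nabla^2V\ge c_0$. The first hypothesis holds for the potential $sV$ with $a$ replaced by $a_s=a+(s-1)c_0$. Applying \eqref{eq:bochner2} to an eigensection, we see that every eigenvalue $t$ of $T_s$ satisfies
\begin{equation}\label{eq:quadratic}
t^2-a_st+\frac{q^2}4\ge0.
\end{equation}
For $s>1$, the left-hand side is negative at $t=a/2$. So $a/2$ is not an eigenvalue of $T_s$ for any $s>1$. By Lemma \ref{lem:large_s} and continuity, $t_{r+1}(s)>a/2$ for all $s>1$, and hence $t_{r+1}(1)\ge a/2$. Together with \eqref{eq:quadratic} at $s=1$, this gives \eqref{eq:count}.

If there is a central symmetry, the same argument gives $t_*(1)\ge a/2$. Thus, on the space of invariant $L^2$ sections, the operators
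$$S=T-\frac a2,\qquad P=\frac12\sqrt{a^2-Q}$$
are both nonnegative. Here $P$ is a bounded multiplication operator, which preserves invariant sections since $\sigma$ is an isometry. With norms and inner products taken in $L^2(\mu)$, inequality \eqref{eq:bochner2} gives
$$\norm{SX}^2=\norm{TX}^2-a\inp{TX}{X}+\frac{a^2}4\norm{X}^2\ge\norm{PX}^2$$
for finite sums of eigensections, and hence on the domain of $S$.

This implies $S\ge P$, by monotonicity of the operator square root. To see this directly, note that $S-P$ is self-adjoint with compact resolvent, and suppose that $(S-P)X=\tau X$ with $X\ne0$. Then
$$0\le\norm{SX}^2-\norm{PX}^2=\inp{(S-P)X}{(S+P)X}=\tau\inp{X}{(S+P)X}.$$
If $\inp{X}{(S+P)X}>0$, then $\tau\ge0$. Otherwise $SX=PX=0$, and $\tau=0$. So $S\ge P$ as quadratic forms, which is \eqref{eq:fields}.
\end{proof}

\section{The even Poincar\'e inequality and the (B)-theorem}\label{sec:positive}

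As explained in \S\ref{sec:prelims}, we may assume in the first three proofs that $M$ is compact.

\begin{proof}[Proof of Theorem \ref{thm:BL}]
Put $N=\Ric_V+\frac12(a+\sqrt{a^2-Q})$. By density, we may assume that $f$ is smooth, and also that it has mean zero. Let $u$ solve $Lu=f$ with $\partial_\nu u=0$. By uniqueness up to constants, $u$ is even, so $\nabla u$ is invariant. Inequality \eqref{eq:bochner1}, followed by \eqref{eq:fields} with $E=TM$ and $X=\nabla u$, gives
$$\int f^2\dmu\ge\int\inp{N\nabla u}{\nabla u}\dmu.$$
Therefore
\begin{align*}
\int f^2\dmu&=2\int\inp{\nabla f}{\nabla u}\dmu-\int f^2\dmu\\
&\le\int\big(2\inp{\nabla f}{\nabla u}-\inp{N\nabla u}{\nabla u}\big)\dmu\le\int\inp{N^{-1}\nabla f}{\nabla f}\dmu.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $\Lambda\ge\kappa$, both assertions follow from $\lambda_1\ge\kappa$. Otherwise, \eqref{eq:hyp} holds with $a=\kappa-\Lambda_1>\Lambda_2$, and
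$$\frac{a+\sqrt{a^2-\Lambda_2^2}}2\ge a-\frac{\Lambda_2}2\ge\kappa-\Lambda.$$
The bound on $\lambda_1^e$ thus follows from Theorem \ref{thm:BL}.

For the other bound, consider the span of the eigenfunctions of $L$ with eigenvalues $\lambda_1,\dots,\lambda_{n+1}$. It contains a function $u\neq0$ such that $\nabla u$ is orthogonal to the first $n$ eigensections of $T$ on $TM$. By \eqref{eq:bochner1} and \eqref{eq:count},
$$\lambda_{n+1}\int|\nabla u|^2\dmu\ge\int(Lu)^2\dmu\ge(t_{n+1}(1)+\kappa)\int|\nabla u|^2\dmu\ge(2\kappa-\Lambda)\int|\nabla u|^2\dmu,$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Since $\Ric$ is parallel, $TM$ is an orthogonal sum of parallel subbundles $E_j$, on each of which $\Ric$ equals a constant $\rho_j\ge0$. Locally $M$ is a Riemannian product along this splitting, so $R$ is the direct sum of its restrictions to the $E_j$.

Let $H$ take values in $E_j$, and let $H'$ be its restriction to $E_j$. Then $\cR(H)$ depends only on $H'$, and Lemma \ref{lem:algebra}, applied on $E_j$, gives $\cR(H)\ge-\rho_j\norm{H'}_{HS}^2$. On the other hand, $\Ric_V(H)\ge\norm{H}_{HS}^2+\rho_j\norm{H'}_{HS}^2$. So the first hypothesis of Proposition \ref{prop:fields} holds on $E_j$ with $a=1$. The lemma also gives $Q\le2\rho_j^2$ on $E_j$.

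Set $\theta=1$ if $Q\le\Ric^2$, and $\theta=1/\sqrt2$ otherwise. We claim that every invariant section $X$ of $E_j$ satisfies
\begin{equation}\label{eq:factor}
\int\big(\norm{\nabla X}_{HS}^2+\rho_j|X|^2\big)\dmu\ge\theta\int|X|^2\dmu.
\end{equation}
This is trivial if $\rho_j\ge\theta$. If $\rho_j<\theta$, then $Q\le1$ on $E_j$, and \eqref{eq:factor} follows from \eqref{eq:fields}, since
$$\frac{1+\sqrt{1-Q}}2\ge1-\frac Q2\ge1-\rho_j^2\ge1-\rho_j.$$
Now let $u$ be an even eigenfunction with eigenvalue $\lambda_1^e$. Apply \eqref{eq:factor} to the component of $\nabla u$ in $E_j$, sum over $j$, and substitute in \eqref{eq:bochner1}. This gives $\lambda_1^e\ge1+\theta$.

It remains to check the examples, where it suffices to treat each factor. On a round $k$-sphere, $Q=\frac2{k-1}\Ric^2$. On a compact Lie group, $R(u,v)w=-\frac14[[u,v],w]$, and both $Q$ and $\Ric$ vanish on the center of the Lie algebra. On a simple ideal with $\Ric=\rho$, we have $\sum_i|[e_i,v]|^2=4\rho|v|^2$. By invariance of the inner product, this is equivalent to $\sum_{i,j}[e_i,e_j]\otimes[e_i,e_j]=4\rho I$. Hence
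$$\inp{QX}{X}=\frac1{16}\sum_{i,j}|[[e_i,e_j],X]|^2=\frac{4\rho}{16}\sum_k|[e_k,X]|^2=\rho^2|X|^2,$$
so that $Q=\Ric^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hadamard}]
Write $r=d(o,\cdot)$ and $\phi=e^{-W}$, and let $F(t)$ be the logarithm of the integral. As $W$ is even and convex, $W\ge W(o)$. Since volume grows at most exponentially, all the integrals below converge.

Suppose first that $W$ is smooth. Let $\mu_t$ be the probability measure whose potential is $V=(c+e^t)r^2/2+W$, up to a constant. On a Hadamard manifold $\nabla^2(r^2/2)\ge1$, so $\Ric_V\ge c+e^t-\rho>0$. Theorem \ref{thm:gap} gives
$$\lambda_1^e\ge2(c+e^t-\rho)-\Lambda\ge2e^t.$$
The function $r^2/2$ is even, and its gradient has length $r$. Therefore
$$F''(t)=e^{2t}\Var_{\mu_t}(r^2/2)-\frac{e^t}2\int r^2\,d\mu_t\le0.$$

A general $W$ is the increasing limit of the functions $W_j(x)=\inf_y\{W(y)+j\,d(x,y)\}$. These are even and Lipschitz, and they are convex because $d$ is convex on $M\times M$. By a theorem of Greene and Wu \cite{GW79}, a continuous, locally uniformly convex function on a Riemannian manifold is a uniform limit of smooth convex functions. We apply this to $W_j+\epsilon r^2$, and average the approximations over the symmetry. Concavity of $F$ passes to each of these limits by dominated convergence.

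If the curvature operator is nonpositive, Lemma \ref{lem:algebra} gives $\Lambda\le(1+\sqrt2)\rho$, so $\rho+\Lambda/2\le\frac94\rho$.
\end{proof}

To see that the shift is necessary, take $\phi=1$ on $n$-dimensional hyperbolic space, where $\rho=n-1$. From $(\sinh r/r)^{n-1}=1+\rho r^2/6+O(r^4)$ we obtain
$$F(t)+\frac{nt}2=\mathrm{const}+\frac n2\Big(\frac\rho3-c\Big)e^{-t}+O(e^{-2t})\qquad(t\to\infty).$$
A concave function with a finite limit at $+\infty$ never exceeds that limit. So concavity of $F$ forces $c\ge\rho/3$.

\section{Failure under a lower Ricci bound}\label{sec:counter}

Fix $n\ge9$, and put $m=n-1$ and $b=n-4$. We first deform the round sphere $S^m$, keeping its antipodal symmetry, until an even function nearly attains the Lichnerowicz bound $m$.

\begin{lemma}\label{lem:path}
For every $\epsilon>0$ there are a number $A\in(0,1]$ and a smooth path $(k_\tau)_{0\le\tau\le1}$ of antipodally invariant metrics on $S^m$ such that:
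\begin{enumerate}
\item $k_0$ is the unit round metric, and all the $k_\tau$ have the same volume form;
\item $\Ric(k_\tau)\ge(m-1)A^2k_\tau$ for all $\tau$;
\item on $(S^m,A^2k_1)$ there is an even function of mean zero whose Rayleigh quotient is at most $m+\frac2b+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=b/4$, so that $p\ge5/4$. Fix $\theta_0\in(0,\pi)$, and for $\theta\in[\theta_0,\pi]$ define
$$s=\sin^2\frac\theta2,\qquad y=\cot\frac\theta2,\qquad v=\Big(\frac{s_0}s\Big)^p,\qquad D=1-s_0^p,\qquad w=\frac{1-v}D.$$
A subscript $0$ denotes the value at $\theta_0$, and a prime denotes $d/d\theta$. With $g_j$ the unit round metric on $S^j$, consider
$$h=\frac{d\theta^2}w+\zeta^2w\,g_2+\sin^2\theta\,g_b,\qquad\zeta=\frac2{w'(\theta_0)}.$$

\emph{Smoothness.} Write the points of $S^m\subset\R^3\times\R^{b+1}$ as $(\xi\sin t,\xi'\cos t)$, with $\xi\in S^2$, $\xi'\in S^b$ and $t\in[0,\pi/2]$. Put $\delta=1-s_0$, and identify $\theta$ with $t$ through $s=1-\delta\cos^2t$. Let $W=w/\sin^2t$. Then
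$$W=\frac{\psi(\delta\sin^2t/s)}{s\,\psi(\delta)},\qquad\text{where }\psi(z)=\frac{1-(1-z)^p}z.$$
So $W$ is a smooth positive function of $(\delta,\cos^2t)\in[0,1)\times[0,1]$, equal to $1$ when $\delta=0$ or $t=\pi/2$. Substituting, we find $\zeta^2=4\delta/(s_0W_0^2)$ and
$$\frac h{4\delta}=\frac{dt^2}{sW}+\frac{W}{s_0W_0^2}\,\sin^2t\,g_2+s\cos^2t\,g_b.$$
The coefficients of $dt^2$ and $\sin^2t\,g_2$ agree at $t=0$, and those of $dt^2$ and $\cos^2t\,g_b$ agree at $t=\pi/2$. Thus $h/(4\delta)$, for $0\le\delta<1$, is a smooth family of smooth metrics on $S^m$. They are antipodally invariant, and the metric at $\delta=0$ is round.

\emph{Curvature.} By the standard formulas for doubly warped products, the eigenvalues of $\Ric(h)$ in the directions of $\theta$, $S^2$ and $S^b$ are
\begin{align*}
\rho_\theta&=-w''-\frac b2\,w'\cot\theta+bw,\\
\rho_{S^2}&=-\frac{w''}2-\frac b2\,w'\cot\theta+\frac{w'(\theta_0)^2-(w')^2}{4w},\\
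\rho_{S^b}&=bw-\frac32\,w'\cot\theta+(b-1)\frac{1-w}{\sin^2\theta}.
\end{align*}
We have $1+y^2=1/s$, and
$$Dw'=pvy,\qquad-Dw''=pv\Big(py^2+\frac{1+y^2}2\Big),\qquad Dw'\cot\theta=\frac{pv(y^2-1)}2.$$
Since $p\ge1$, we also have
$$\frac{D(1-w)}{\sin^2\theta}=\frac{v(1-s^p)}{4s(1-s)}\ge\frac{v(1+y^2)}4.$$
Using $b=4p$ and $0\le y\le y_0$, we obtain
\begin{align*}
D\rho_\theta&=b(1-v)+pv\Big(\frac{y^2}2+\frac{b+2}4\Big),\\
D\rho_{S^b}&\ge b(1-v)+\frac v4\big((p-1)y^2+7p-1\big),\\
D\rho_{S^2}&=\frac{pv}4\big((1-2p)y^2+1+b\big)+\frac{p^2(y_0^2-v^2y^2)}{4(1-v)}\\
&\ge\frac{py_0^2}4\big((1-2p)v+p(1+v)\big)\ge\frac{py_0^2}4.
\end{align*}
In particular $\Ric(h)>0$. Moreover, the first two expressions are at least $b(1-v)+v/(16s)$. This is at least $b$ where $s\le1/(16b)$, and elsewhere $v\le(16bs_0)^p$. Let $\rho(\delta)$ be the minimum of the Ricci curvature of $h$. As $\delta\to1$ we have $s_0\to0$ and $y_0\to\infty$, so $\liminf\rho(\delta)\ge b$. Evaluating $\rho_{S^b}$ at $\theta=\pi/2$ shows that in fact $\rho(\delta)\to b$.

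\emph{The limit $\delta\to1$.} The volume density of $h$ is $\zeta^2\sqrt w\,\sin^b\theta$. Here $0\le w\le1$, $w\to1$ pointwise, and $\zeta=2D/(py_0)\to0$. So the volume tends to zero. The function $\cos\theta$ is even, and its squared gradient is $w\sin^2\theta$. After subtracting its mean, its Rayleigh quotient tends to
$$\frac{\int_0^\pi\sin^{b+2}\theta\,d\theta}{\int_0^\pi\cos^2\theta\sin^b\theta\,d\theta}=b+1.$$
Now normalize by setting $\hat h_\delta=\frac{\rho(\delta)}{m-1}h$, so that $\Ric(\hat h_\delta)\ge m-1$. This family extends continuously to the unit round metric at $\delta=0$. As $\delta\to1$ its volume tends to zero, and the above Rayleigh quotient tends to
$$\frac{(b+1)(m-1)}b=\frac{(b+1)(b+2)}b=m+\frac2b.$$

Since the volume tends to zero, there are $\delta_1$ arbitrarily close to $1$ such that $\hat h_{\delta_1}$ has the least volume among the $\hat h_\delta$ with $\delta\le\delta_1$. Choose one for which the Rayleigh quotient is at most $m+\frac2b+\epsilon$, and write its volume as $A^m\vol(S^m)$. Let $k_\tau$ be the multiple of $\hat h_{\tau\delta_1}$ whose volume is $\vol(S^m)$. This is a smooth path satisfying (2) and (3).

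Finally, we make the volume form constant by Moser's argument \cite{Mo65}. Let $\varphi_\tau$ be the mean-zero solution of $\Delta_{k_\tau}\varphi_\tau=-\frac12\Tr(k_\tau^{-1}\partial_\tau k_\tau)$, and pull back $k_\tau$ by the flow of $\nabla\varphi_\tau$. As $\varphi_\tau$ is even, this preserves the antipodal symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix a small $\epsilon>0$, take $A$ and $k_\tau$ from Lemma \ref{lem:path}, and put $A_1=(1-\epsilon)A$. Let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $\chi'>0$ on $(0,1)$. For a small parameter $\eta>0$, write $z=\eta\log r$, and define
$$g=dr^2+F(r)^2k_{\tau(r)}$$
in polar coordinates on $\R^n$, where $F(0)=0$ and
$$F'(r)=\exp\Big(\chi(z)\log A_1-\sqrt\eta\,\chi\Big(\frac{z-1}3\Big)\Big),\qquad\tau(r)=\chi(z-2).$$
This metric is complete, Euclidean for $r\le1$, and invariant under $x\mapsto-x$; the function $r$ is the distance from the origin. Below, $c$, $C$ and the implied constants do not depend on $\eta$ or $r$.

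We have $0\le-rF''/F'\le C\eta$ everywhere, and $-rF''/F'\ge c\eta^{3/2}$ for $z\in[2,3]$. Integrating the first bound gives $1-C\eta\le rF'/F\le1$. Also $A_2r\le F\le r$, where $A_2=A_1e^{-\sqrt\eta}$. The shape operator of the level sets of $r$ is
$$S=\frac{F'}FI+B,\qquad B=\frac{\tau'(r)}2\,k_\tau^{-1}\partial_\tau k_\tau.$$
Here $B$ is traceless, because the volume form of $k_\tau$ is constant. It vanishes unless $z\in[2,3]$, and it satisfies $|B|=O(\eta/r)$ and $|\nabla B|=O(\eta/r^2)$. For a unit vector $e$ orthogonal to $\partial_r$, the Riccati, Codazzi and Gauss equations give
\begin{align*}
\Ric(\partial_r,\partial_r)&=-m\frac{F''}F-\norm{B}_{HS}^2,\\
\Ric(\partial_r,e)&=O(\eta/r^2),\\
\Ric(e,e)&=\Ric_{k_\tau}(e,e)-(m-1)\frac{(F')^2}{F^2}-\frac{F''}F+O(\eta/r^2),
\end{align*}
where the error terms vanish unless $z\in[2,3]$.

For $z\le2$, the cross-section is round, $F$ is concave and $0<F'\le1$, so $\Ric\ge0$. For $z\ge2$ we have $F'\le A_1$, and thus
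$$\Ric_{k_\tau}(e,e)-(m-1)\frac{(F')^2}{F^2}\ge\frac{(m-1)(A^2-A_1^2)}{F^2}\ge\frac c{r^2}.$$
So $\Ric\ge0$ for $z\ge3$ as well. For $z\in[2,3]$, the form $r^2\Ric$ has radial entry at least $c\eta^{3/2}-C\eta^2$, tangential block at least $c-C\eta$, and mixed entries $O(\eta)$. Since $\eta^2=o(\eta^{3/2})$, it is positive definite when $\eta$ is small. Furthermore, $\nabla^2(r^2/2)$ is equal to $1$ in the radial direction and to $rS\ge1-C\eta$ in the tangential directions. We may therefore fix $\eta$ so that
\begin{equation}\label{eq:cone}
\Ric\ge0,\qquad(1+\epsilon)\nabla^2(r^2/2)\ge1,\qquad A_2\ge(1-2\epsilon)A.
\end{equation}

The first two inequalities are unaffected if we rescale the metric and let $r$ denote the new distance from the origin. So for $\ell>0$ they hold for
$$g_\ell=dr^2+F_\ell(r)^2k_{\tau(r/\ell)},\qquad F_\ell(r)=\ell F(r/\ell).$$
Let $\mu$ be the probability measure proportional to $e^{-(1+\epsilon)r^2/2}\,d\vol_{g_\ell}$. It is even, and it is $1$-log-concave by \eqref{eq:cone}.

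Let $u$ be the function on $S^m$ from Lemma \ref{lem:path}(3), let $\lambda$ be its Rayleigh quotient for $A^2k_1$, and set $f=ru$. This function is even and Lipschitz. It has mean zero, since the volume form of $k_\tau$ is constant. Moreover,
$$|\nabla f|^2=u^2+\frac{r^2}{F_\ell^2}\,|\nabla u|^2_{k_{\tau(r/\ell)}}.$$
As $\ell\to0$, we have $F_\ell(r)\to A_2r$ and $\tau(r/\ell)\to1$ for each $r>0$, while $A_2r\le F_\ell\le r$. By dominated convergence, $\int r^2\dmu\to n/(1+\epsilon)$, and
$$\frac{\int|\nabla f|^2\dmu}{\Var_\mu(f)}\longrightarrow\frac{1+\epsilon}n\Big(1+\frac{A^2}{A_2^2}\,\lambda\Big)\le\frac{1+\epsilon}n\Big(1+\frac{m+\frac2b+\epsilon}{(1-2\epsilon)^2}\Big).$$
As $\epsilon\to0$, the right-hand side tends to $1+\frac2{n(n-4)}$, which is less than $1+\frac4{n^2}$ for $n\ge9$. Choosing first $\epsilon$ and then $\ell$ sufficiently small completes the proof.
\end{proof}

\end{document}
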